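\documentclass[aps,pra,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cL}{\mathcal{L}}
\begin{document}

\title{Normal and anomalous dispersion of a Zeeman-split atomic ensemble:\\
a closed-form solution for all transitions $F_e=F-1\leftrightarrow F_g=F$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A closed transition $F_e=F-1\leftrightarrow F_g=F$ in a magnetic field, with a
$\pi$ drive and a $\sigma_\pm$ probe, is solved for every $F\ge1$. The probe
intensity and the ground-state relaxation are small, but their ratio is
arbitrary. Optical pumping by the probe then enters through one parameter,
which is inversely proportional to a Catalan number. We obtain the necessary
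and sufficient condition for anomalous dispersion at zero detuning, and prove
that it selects a single interval of drive intensities for any Doppler width.
Pumping extends this interval to arbitrarily weak absorption. For atoms at rest
it leaves the delay of the probe amplitude unchanged, so anomalous dispersion
can coexist with subluminal propagation. For $F=1$ without ground-state
relaxation, a solution to all orders in both fields shows that the dispersion
is anomalous at every intensity.
\end{abstract}

\maketitle

\section{Introduction}

Coherence among Zeeman sublevels controls how a degenerate atomic transition
absorbs and refracts light. It produces coherent population trapping (CPT),
electromagnetically induced transparency (EIT) and electromagnetically induced
absorption (EIA) \cite{arimondo,harris,lezama}. The accompanying dispersion can
have either sign, and both slow and negative group velocities have been
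measured \cite{akulshin}. Gu, Sun and Gong \cite{gu} studied the transition
$F_e=0\leftrightarrow F_g=1$ in a magnetic field, with a $\pi$ drive and a
$\sigma_\pm$ probe. Their numerical spectra at four drive strengths pass from
EIT to EIA and back, while the dispersion goes from normal to anomalous and
back. From this they predicted a switch between subluminal and superluminal
propagation. They also found that the trapped populations oscillate with the
probe detuning.

Later analytical work on this scheme treats it as two independent $\Lambda$
systems with equal populations \cite{petrosyan,li,kumar}. That description
omits the population oscillation, and it requires the probe to pump more slowly
than the ground state relaxes. In Ref.~\cite{gu} the two rates are comparable.
Population redistribution is known to affect the cross-Kerr response of a
tripod \cite{slowik}. Berkeland and Boshier \cite{berkeland} gave the excited
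population of the $F_g=1$ transition for a single laser frequency and no
ground-state relaxation. For larger $F$, Kruckenhauser \emph{et al.}\
\cite{cat} showed that transfer between the two dark states is exponentially
suppressed. To our knowledge, no criterion for the sign of the dispersion has
been given that includes pumping by the probe, even for $F=1$.

Here such a criterion is derived for all transitions
$F_e=F-1\leftrightarrow F_g=F$. We find the susceptibility and the populations
in closed form, with errors that vanish with the probe strength and the
relaxation rate, uniformly in their ratio. The two-$\Lambda$ model is recovered
when pumping is negligible. Since the response is nonlinear, the slope of the
spectrum need not give the delay of an amplitude modulation, which must be
calculated separately (see Ref.~\cite{macke} for two-level atoms). The two turn
out to change sign at different drive strengths. We also treat Doppler
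broadening and, for $F=1$, a probe of any strength.

Section II introduces the Bloch equations and reduces them to one balance
equation. Section III derives the spectrum, the dispersion and the group
velocities, and then the two extensions. Section IV collects the conclusions.

\section{Optical Bloch equations}

Let $F\ge1$ be an integer or a half-integer. The ground sublevels $\ket{g,m}$,
$|m|\le F$, have Zeeman shifts $mb$ with $b\ne0$. The excited sublevels
$\ket{e,m}$, $|m|\le F-1$, have shifts $mb_e$. The state $\ket{e,m}$ decays at
the total rate $2\gamma$ to $\ket{g,m+q}$, with branching ratios
\begin{equation}
w_{\pm1}(m)=\frac{(F\pm m)(F\pm m+1)}{2F(2F+1)},\qquad
w_0(m)=\frac{F^2-m^2}{F(2F+1)} .
\end{equation}
Put $A_q=\sum_m\sqrt{w_q(m)}\,\ket{g,m+q}\bra{e,m}$ and
$S^\dagger=(A_1+A_{-1})/\sqrt{w_1(F-1)}$. Both beams travel perpendicular to
the magnetic field. The drive has frequency $\omega_c$ and is detuned by
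$\Delta$ from the unshifted line. The probe has frequency
$\omega_p=\omega_c+\delta$ and equal $\sigma_+$ and $\sigma_-$ components. With
$\hbar=1$ and $\phi=\delta t$, the equations in the frame of the drive are
\begin{align}
\dot\rho&=(\cL_0+\cL_p+\cL_r)\rho, \label{obe}\\
\cL_0\rho&=-i[H_0,\rho]+2\gamma\sum_q\mathcal D[A_q]\rho,\\
\cL_p\rho&=iV_p\,[e^{-i\phi}S+e^{i\phi}S^\dagger,\rho],\\
\cL_r\rho&=\Gamma_0\sum_{m\ne m'}\mathcal D\big[\ket{g,m}\bra{g,m'}\big]\rho,
\end{align}
where $\mathcal D[A]\rho=A\rho A^\dagger-\frac12\{A^\dagger A,\rho\}$ and
\begin{equation}
H_0=\sum_m mb\,\ket{g,m}\bra{g,m}+\sum_m(mb_e-\Delta)\ket{e,m}\bra{e,m}
-V_c\,\frac{A_0+A_0^\dagger}{\sqrt{w_0(F-1)}} .
\end{equation}
Thus $2V_c>0$ and $2V_p>0$ are the Rabi frequencies of the outermost $\pi$ and
$\sigma$ transitions. For $F=1$ this is the model of Ref.~\cite{gu}, whose
$\gamma$ exceeds ours by $\Gamma_0$. The susceptibility and the dispersion at
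zero detuning are
\begin{equation}
\chi(\delta)=\overline{e^{i\phi}\tr(S^\dagger\rho)}\,/V_p,\qquad
D=\frac{d\re\chi}{d\delta}\Big|_{\delta=0},
\end{equation}
where $\rho$ is the periodic solution and the bar averages over $\phi$.

For fixed $\phi$ and $\Gamma_0>0$, the jump operators and the effective
Hamiltonian have no common nontrivial invariant subspace. Indeed, the jumps
generate all ground sublevels from any vector, and the drive then generates all
excited ones. A finite-dimensional Lindblad equation with this property relaxes
to a unique steady state \cite{wolf}.

We use units in which $\gamma$ is of order one and write
\begin{equation}
\eta=V_p^2+\Gamma_0,\qquad \kappa=(2F+1)\Gamma_0 .
\end{equation}
The symbol $O(\cdot)$ refers to $\eta\to0$, with $F,\gamma,V_c,b,b_e,\Delta$
fixed and $\delta$ bounded. Its constants do not depend on $V_p^2/\Gamma_0$.

Consider first the drive alone. Since $H_0$ conserves $m$ and
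$w_1-w_{-1}=m/F$, evolution under $\cL_0$ gives
\begin{equation}
\frac{d\langle m^2\rangle}{dt}
=2\gamma\sum_m\Big[w_1(m)+w_{-1}(m)+\frac{2m^2}{F}\Big]\bra{e,m}\rho\ket{e,m}.
\end{equation}
The bracket is positive and $\langle m^2\rangle$ is bounded. The excited
population is therefore integrable in time and, having a bounded derivative,
tends to zero. On a limiting trajectory it vanishes at all times. This is
possible only in the span of the dark states $\ket{g,\pm F}$, because the drive
couples every other ground sublevel to its own excited sublevel. Hence $\cL_0$
has just four undamped modes. These are the two coherences between the dark
states, with eigenvalues $\pm2iFb$, and the stationary matrices
\begin{equation}
X_0=\tfrac12(P_++P_-),\qquad Z=\tfrac12(P_+-P_-),\qquad
P_\pm=\ket{g,\pm F}\bra{g,\pm F}.
\end{equation}

There is accordingly a second conserved quantity besides the trace. We seek it
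as the diagonal operator $M$ that equals $h_m$ on $\ket{g,m}$ and $\ket{e,m}$,
with $h_{\pm F}=\pm1$. It commutes with $H_0$, and spontaneous emission
conserves it if $\sum_qw_q(m)h_{m+q}=h_m$. In terms of $j=F+m$ and
$t_j=h_{m+1}-h_m$, this condition and its solution are
\begin{equation}
j(j+1)\,t_j=(2F-j)(2F-j+1)\,t_{j-1},\qquad
t_j=\frac{t_0}{2F}\binom{2F}{j}\binom{2F}{j+1}.
\end{equation}
Since $t_j=t_{2F-1-j}$, the function $h_m$ is odd. The $t_j$ add up to 2, so
Vandermonde's identity gives
\begin{equation}
h_F-h_{F-1}=t_0=\frac2C,\qquad C=\frac1{2F+1}\binom{4F}{2F}. \label{catalan}
\end{equation}
The Catalan number $C$ equals $2,14,132,1430$ for $F=1,2,3,4$. An atom placed
in $\ket{e,F-1}$ ends in the distant dark state with probability $1/C$. This is
the suppressed transfer that underlies Ref.~\cite{cat}. We claim no novelty for
it or for its description by a conserved quantity, and use it here to find the
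optical response.

Now restore the probe and the relaxation. Let $\rho^{(\mu)}$ be the part of
$\rho$ whose elements have $m-m'=\mu$. The operators $\cL_0$ and $\cL_r$
preserve $\mu$, and $\cL_p$ changes it by $\pm1$. The blocks with
$0<|\mu|<2F$ are strictly damped, so for them
\begin{equation}
\rho^{(\mu)}(t)=\int_0^\infty e^{\tau(\cL_0+\cL_r)}
(\cL_p\rho)^{(\mu)}(t-\tau)\,d\tau=O(V_p).
\end{equation}
This covers $\mu=\pm1$ for all $F$, and $\mu=\pm2$ for $F>1$. For $F=1$ the
phase $\phi$ can be absorbed into the states $\ket{g,\pm1}$. Their mutual
coherence is then constant, and $(2ib+2\Gamma_0)\rho_{1,-1}=O(V_p)$. Thus
$\rho^{(\pm2)}=O(V_p)$ in every case. The damped part of the block $\mu=0$ has
a source of order $\eta$, so that
\begin{equation}
\rho^{(0)}=X_0+n(t)Z+O(\eta),\qquad n=\tr(M\rho).
\end{equation}

Write $\rho=\sum_k\rho_ke^{-ik\phi}$ and $n_\pm=(1\pm\bar n)/2$. The first
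harmonic obeys
\begin{equation}
(-i\delta-\cL_0-\cL_r)\rho_1=iV_p\big([S,\rho_0]+[S^\dagger,\rho_2]\big).
\label{harm}
\end{equation}
In the blocks $\mu=\pm1$ we may drop $\cL_r$, replace $\rho_0$ by
$n_+P_++n_-P_-$, and replace $\rho_2$ by a multiple of $Z$. The resulting error
in $\rho_1/V_p$ is $O(V_p+\Gamma_0)$. The term $[S^\dagger,Z]=-ZS^\dagger$ has
a dark state as its left index. This property is preserved by $\cL_0$, so the
term does not feed any element $\bra{e,m}\rho_1\ket{g,m'}$. The remaining term
excites only $u_\pm=\bra{e,\pm(F-1)}\rho_1\ket{g,\pm F}$ and
$v_\pm=\bra{g,\pm(F-1)}\rho_1\ket{g,\pm F}$. They satisfy
\begin{equation}
(\delta+\Delta\pm a+i\gamma)u_\pm+V_cv_\pm=-V_pn_\pm,\qquad
(\delta\pm b)v_\pm+V_cu_\pm=0,
\end{equation}
with $a=Fb-(F-1)b_e$. Hence $u_\pm=V_pn_\pm\chi_\pm$, where
\begin{equation}
\chi_\pm=-\frac{1}{x\pm d+i\gamma},\qquad
x=\delta+\Delta-\frac{V_c^2\delta}{\delta^2-b^2},\qquad
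d=a+\frac{V_c^2b}{\delta^2-b^2}. \label{lambda}
\end{equation}
These are the usual $\Lambda$ susceptibilities, defined at $\delta=\pm b$ by
continuity. The probe excites the dark states at the rates
$R_\pm=2V_p^2\im\chi_\pm$.

Finally, $\cL_0$ conserves $M$, which gives the exact relation
\begin{equation}
\dot n=2V_p\im\big\{e^{i\phi}\tr([S^\dagger,M]\rho)\big\}+\tr(M\cL_r\rho).
\label{ndot}
\end{equation}
Because $h_m$ is odd, the last term is $-\kappa n+O(\Gamma_0\eta)$. Averaging
over a period and using Eq.~(\ref{catalan}), we obtain the balance equation
\begin{equation}
\frac2C\,(n_+R_+-n_-R_-)+\kappa\bar n=O\big(\eta(V_p+\Gamma_0)\big).
\label{balance}
\end{equation}
The functions $\im\chi_\pm$ are nonnegative and vanish only at $\delta=\mp b$,
so they never vanish together. The coefficient of $\bar n$ in
Eq.~(\ref{balance}) is therefore at least a constant times $\eta$. This is why
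the errors below are uniform in $V_p^2/\Gamma_0$.

\section{Analytical results and discussions}

Equation (\ref{balance}) gives $\bar n=(R_--R_+)/(C\kappa+R_++R_-)$, and
$\chi=n_+\chi_++n_-\chi_-$. The probe strength and the relaxation enter only
through the pumping parameter
\begin{equation}
\beta=\frac{4\gamma V_p^2}{(2F+1)\,C\,\Gamma_0}. \label{beta}
\end{equation}
Inserting Eq.~(\ref{lambda}), we find, up to $O(V_p+\Gamma_0)$,
\begin{equation}
\chi=\frac{x\,(d^2-x^2-\gamma^2-\beta)+i\gamma\,(x^2+d^2+\gamma^2+\beta)}{Q},
\qquad n_+-n_-=\frac{2\beta xd}{Q}, \label{main}
\end{equation}
where
\begin{equation}
Q=(x^2-d^2+\gamma^2)^2+4\gamma^2d^2+\beta\,(x^2+d^2+\gamma^2). \label{Q}
\end{equation}
For $F=1$ and $\beta=0$ this is the two-$\Lambda$ formula of
Refs.~\cite{li,kumar}. Unless stated otherwise we now take $\Delta=0$, and we
abbreviate
\begin{equation}
d_0=a-V_c^2/b,\qquad g=1+V_c^2/b^2,\qquad L=d_0^2+\gamma^2 .
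\end{equation}

We begin with the absorption. Near the line center $x=g\delta+O(\delta^3)$ and
$d=d_0-V_c^2\delta^2/b^3+O(\delta^4)$. The spectrum (\ref{main}) then has the
expansion
\begin{equation}
\im\chi=\frac\gamma L+\frac{\gamma\delta^2}{L^2}
\left[g^2\,\frac{3d_0^2-\gamma^2-\beta}{L+\beta}+\frac{2V_c^2d_0}{b^3}\right]
+O(\delta^4). \label{abs}
\end{equation}
The center is a dip (EIT) when the bracket is positive, and a peak (EIA in the
sense of Ref.~\cite{gu}) when it is negative. The central absorption is
independent of $\beta$. It reaches $1/\gamma$ at $V_c^2=ab$, where
Autler--Townes components of the two $\Lambda$ systems coincide.

Our main result concerns the dispersion at zero detuning. It is
\begin{equation}
D=g\,\frac{d_0^2-\gamma^2-\beta}{L\,(L+\beta)}+O(\eta). \label{D}
\end{equation}
In the limit $\eta\to0$, therefore, \emph{the dispersion is anomalous if and
only if}
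\begin{equation}
|V_c^2-ab|<|b|\sqrt{\gamma^2+\frac{4\gamma V_p^2}{(2F+1)\,C\,\Gamma_0}}\;.
\label{window}
\end{equation}
The delay of a slow amplitude modulation is governed instead by
\begin{equation}
D_A=g\,\frac{d_0^2-\gamma^2}{L^2}+O(\eta), \label{DA}
\end{equation}
whatever the value of $\beta$.

Equation (\ref{D}) is the slope of Eq.~(\ref{main}), but an error estimate
cannot simply be differentiated. We therefore derive Eqs.~(\ref{D}) and
(\ref{DA}) directly. Let $\lambda$ be either $\phi$ or $\ln V_p$, and let it
vary slowly. The state is then $\rho+\dot\lambda\zeta$ to first order, where
$\rho$ now denotes the steady state at fixed $\phi$ and $V_p$, and
\begin{equation}
(\cL_0+W)\zeta=\partial_\lambda\rho,\qquad \tr\zeta=0,\qquad W=\cL_p+\cL_r .
\label{zeta}
\end{equation}
The choice $\lambda=\phi$, $\dot\phi=\delta$ yields $D$.

The map $\mathcal PX=X-(\tr X)X_0-\tr(MX)Z$ projects onto the range of
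$\cL_0$. On this range $\cL_0$ is invertible, because $b\ne0$. Define
\begin{equation}
G=-\cL_0^{-1}\mathcal P,\qquad T=(1-GW)^{-1},\qquad f(X)=\tr(MWTX).
\end{equation}
Apply $\mathcal P$ and $\tr(M\,\cdot\,)$ to the steady-state equation and to
Eq.~(\ref{zeta}). With the real number $\nu=\tr(M\zeta)$, this gives exactly
\begin{align}
\rho&=T(X_0+nZ), & f(X_0)+nf(Z)&=0, \label{ls1}\\
\zeta&=T(\nu Z-G\partial_\lambda\rho), &
\nu f(Z)-f(G\partial_\lambda\rho)&=\partial_\lambda n. \label{ls2}
\end{align}
The operator $T$ is a convergent power series in $V_pe^{\pm i\phi}$ and
$\Gamma_0$, so $\partial_\lambda$ does not change the order of a remainder.
Each factor $V_p$ changes the parity of $\mu$. Thus $f$ is $O(\eta)$ on
matrices of even $\mu$ and $O(V_p)$ on matrices of odd $\mu$. Its lowest order
was computed in Eqs.~(\ref{harm})--(\ref{balance}). At $\delta=0$ we have
$R_+=R_-\equiv R$, and so
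\begin{equation}
f(X_0)=O(\eta^2),\qquad f(Z)=-\kappa-2R/C+O(\eta^2).
\end{equation}
By Eq.~(\ref{ls1}), $n$ and $\partial_\lambda n$ are $O(\eta)$. Hence
$\partial_\lambda\rho=\partial_\lambda(G\cL_pX_0)$, up to an even part
$O(\eta)$ and an odd part $O(V_p\eta)$.

On terms proportional to $V_pe^{-i\phi}$, the operator $-G\partial_\lambda G$
equals $i\alpha G^2$. Here $\alpha=1$ for $\lambda=\phi$, and $\alpha=i$ for
$\lambda=\ln V_p$. But $iG^2$ is the derivative of $(-i\delta-\cL_0)^{-1}$ at
$\delta=0$. The leading optical elements of $-G\partial_\lambda\rho$ are thus
obtained from $u_\pm$ by replacing $n_\pm\chi_\pm$ with $\alpha\chi_\pm'/2$,
where the prime means $d/d\delta$ at $\delta=0$. It follows that
$f(G\partial_\lambda\rho)=O(\eta)$, so Eq.~(\ref{ls2}) gives $\nu=O(1)$ and
\begin{align}
\frac{e^{i\phi}\tr(S^\dagger\zeta)}{V_p}
&=\nu\,\frac{\chi_+-\chi_-}{2}+\alpha\,\frac{\chi_+'+\chi_-'}{2}+O(\eta)
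\nonumber\\
&=-\frac{\nu d_0}{L}+\alpha g\,\frac{d_0^2-\gamma^2}{L^2}+O(\eta).
\label{resp}
\end{align}
For $\lambda=\phi$, Eq.~(\ref{ndot}) gives
$f(G\partial_\phi\rho)=(R_+'-R_-')/C+O(\eta^2)$, while $\partial_\phi n$
averages to zero. Therefore
\begin{equation}
\bar\nu=-\frac{R_+'-R_-'}{C\kappa+2R}+O(\eta)
=\frac{2\beta gd_0}{L(L+\beta)}+O(\eta),
\end{equation}
and the average of Eq.~(\ref{resp}) is Eq.~(\ref{D}). For $\lambda=\ln V_p$ we
define $D_A$ as the imaginary part of Eq.~(\ref{resp}). The term containing
$\nu$ is real and drops out, which proves Eq.~(\ref{DA}).

The meaning of $D_A$ follows from the field equation
\begin{equation}
(\partial_z+c^{-1}\partial_t)\,V_pe^{-i\phi}=iK\tr(S^\dagger\rho).
\end{equation}
Here $z$ is the distance along the beam, $\rho$ is the full time-dependent
state, and $K>0$ is proportional to the atomic density. Separating modulus and
phase, we see that a slow amplitude modulation has the local group velocity
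given by $1/V_g=1/c+KD_A$. For $F=1$, where the response does not depend on
$\phi$, a slow phase modulation has $1/V_g=1/c+KD$. There are thus three
regimes:
\begin{center}
\begin{tabular}{c@{\qquad}c@{\qquad}c}
\hline
Range & Dispersion & Probe amplitude\\
\hline
$d_0^2<\gamma^2$ & anomalous & advanced\\
$\gamma^2<d_0^2<\gamma^2+\beta$ & anomalous & delayed\\
$d_0^2>\gamma^2+\beta$ & normal & delayed\\
\hline
\end{tabular}
\end{center}
The middle regime is absent from the two-$\Lambda$ model. In it, the slope of
the spectrum gives the wrong sign for the amplitude delay.

Pumping also separates anomalous dispersion from strong absorption. For
$\beta=0$, $D<0$ requires $\im\chi(0)>1/2\gamma$, which is half the largest
possible value. For large $\beta$, choose $V_c^2>ab$ such that $L=\beta/3$.
Then $\im\chi(0)=3\gamma/\beta$ is arbitrarily small. At the same time
$-D/\im\chi(0)$ exceeds $g/2\gamma$, which grows as $\sqrt\beta$ at fixed
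magnetic field.

The parameters of Ref.~\cite{gu} are $F=1$, $\gamma=1$, $a=b=2.5$,
$\Gamma_0=10^{-3}$ and $V_p=0.01V_c$, so that $\beta=V_c^2/15$. Condition
(\ref{window}) becomes $1.86<V_c<3.07$, and the amplitude is advanced for
$1.94<V_c<2.96$. Of the values $V_c=1,\,2.5,\,5,\,10$ examined there, only
$2.5$ lies in these intervals, and only $2.5$ makes the bracket in
Eq.~(\ref{abs}) negative. This agrees with the reported spectra. For the same
fields and $\Gamma_0=10^{-5}$, the anomalous interval widens to
$0.78<V_c<7.32$. The dispersion at $V_c=1$ and $V_c=5$ then changes sign,
although the amplitude is still delayed.

The oscillation of the CPT populations is also contained in Eq.~(\ref{main}).
The difference $n_+-n_-$ has the sign of
\begin{equation}
\delta\,(\delta^2-b^2-V_c^2)\,\big[a(\delta^2-b^2)+bV_c^2\big].
\end{equation}
For $F=1$ and $V_c\ge|b|$, it changes sign only at $\delta=0$ and
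$\delta=\pm\sqrt{b^2+V_c^2}$. The resulting four lobes are the two cycles seen
in Ref.~\cite{gu}. For $V_c<|b|$ there are further crossings at
$\delta=\pm\sqrt{b^2-V_c^2}$, and hence three cycles.

We next consider a vapor with copropagating beams and no velocity-changing
collisions. Its susceptibility is Eq.~(\ref{main}) averaged over $\Delta$ with
the weight $e^{-\Delta^2/u^2}/(u\sqrt\pi)$, where $u$ is the Doppler width. Let
$D_u$ be the dispersion of this average. \emph{For every $u>0$ and
$\beta\ge0$ there is a unique threshold $d_*>\sqrt{\gamma^2+\beta}$ such that}
\begin{equation}
D_u<0\quad\Longleftrightarrow\quad |V_c^2-ab|<|b|\,d_*(u,\beta),
\label{hot}
\end{equation}
\emph{and $d_*$ increases strictly with $u$.} At fixed $\beta$, thermal motion
thus widens the anomalous interval and never splits it.

To prove this, put $s=d_0^2-\gamma^2-\beta$. At $\delta=0$ we have $x=\Delta$,
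$x'=g$ and $d'=0$. An integration by parts gives
\begin{equation}
D_u=\frac{2g}{\sqrt\pi\,u^3}\int_{-\infty}^\infty
\frac{x^2(s-x^2)}{Q}\,e^{-x^2/u^2}dx, \label{Du}
\end{equation}
which is negative for $s\le0$. For $s>0$ substitute $y=x^2-s$. Then
$Q=y^2-\beta y+(4\gamma^2+2\beta)d_0^2$, and $D_u$ is a negative multiple of
\begin{equation}
J(s)=\int_{-s}^\infty y\,p\,dy,\qquad
p=\frac{\sqrt{y+s}}{Q}\,e^{-y/u^2}>0 .
\end{equation}
Let $\mathcal T=\partial_s+(y/2d_0^2)\,\partial_y$, remembering that
$d_0^2=s+\gamma^2+\beta$. Then $\mathcal TQ=(Q+\beta y/2)/d_0^2$, and so
\begin{equation}
\mathcal T\ln p=\frac1{2s}-\frac1{d_0^2}-yB,\qquad
B=\frac{1-s/(2d_0^2)}{2s(y+s)}+\frac1{2d_0^2u^2}+\frac{\beta}{2d_0^2Q}>0 .
\end{equation}
Since $p$ vanishes at $y=-s$, integration by parts also gives
$\int y\,\mathcal Tp\,dy=dJ/ds-J/d_0^2$. Comparing the two expressions, we find
\begin{equation}
\frac{dJ}{ds}-\frac{J}{2s}=-\int_{-s}^\infty y^2B\,p\,dy<0 .
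\end{equation}
Hence $J/\sqrt s$ is strictly decreasing, and it is positive for small $s$.

As $s\to\infty$, the ratio $d_0^2(s-x^2)/Q$ tends to 1 at fixed $x$. It is
bounded by a constant times $1+x^2$. This follows from $Q\ge(d_0^2-x^2)^2$ when
$x^2\le d_0^2/4$, and from $Q\ge4\gamma^2d_0^2$ otherwise. Dominated
convergence in Eq.~(\ref{Du}) gives $d_0^2D_u/g\to1$, so $J$ is eventually
negative. It therefore has exactly one zero, which defines $d_*$. Finally,
$\partial_uJ=2u^{-3}\int y^2p\,dy>0$, so this zero increases with $u$.

The complementary case of a strong probe can be solved exactly for $F=1$ and
$\Gamma_0=0$. Label the ground sublevels by $j=0,\pm1$, and absorb $\phi$ into
$\ket{g,\pm1}$. Put $V_0=V_c$, $V_{\pm1}=V_p$, $\Delta_0=\Delta$,
$\Delta_{\pm1}=\Delta+\delta\pm b$ and $\Delta_{jk}=\Delta_j-\Delta_k$. We
allow any $\Delta$ and assume $\delta\ne\pm b$. With $\rho_{ej}=V_j\xi_j$ and
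$\rho_{ee}=3r$, the stationary equations (\ref{obe}) read
\begin{gather}
V_j^2\im\xi_j=\gamma r,\qquad
\rho_{jk}=V_jV_k\,\frac{\xi_k-\xi_j^*}{\Delta_{jk}}\quad(j\ne k),\\
(\Delta_j+i\gamma)\xi_j+\rho_{jj}-3r
=\sum_{k\ne j}V_k^2\,\frac{\xi_j-\xi_k^*}{\Delta_{jk}} . \label{opt}
\end{gather}
The imaginary part of Eq.~(\ref{opt}) determines $\re\xi_j$:
\begin{equation}
\xi_j=\frac{r\,(i\gamma-E_j)}{V_j^2},\qquad
E_j=\Delta_j-\sum_{k\ne j}\frac{V_j^2+V_k^2}{\Delta_{jk}} .
\end{equation}
The real part then gives
\begin{equation}
\rho_{jj}=r\Big[3+\frac{\gamma^2+E_j^2}{V_j^2}
+\sum_{k\ne j}\frac{E_j+E_k}{\Delta_{jk}}\Big].
\end{equation}
The last sum cancels from the trace by antisymmetry. Normalization fixes $r$,
so the steady state is unique, and
\begin{equation}
\frac1r=12+\sum_j\frac{\gamma^2+E_j^2}{V_j^2},\qquad
\chi=\frac{2r}{V_p^2}\Big[i\gamma-\Delta-\delta
+\frac{(V_c^2+V_p^2)\,\delta}{\delta^2-b^2}\Big].
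\end{equation}
At $\delta=0$ the population $3r$ reproduces the formula of
Ref.~\cite{berkeland}. As $V_p\to0$, $\chi$ tends to Eq.~(\ref{main}) with
$\beta=\infty$. For $\Delta=0$ the dispersion is
\begin{equation}
D=-\frac{1+(V_c^2+V_p^2)/b^2}
{\big[b-(V_c^2+2V_p^2)/b\big]^2+\gamma^2\big[1+V_p^2/(2V_c^2)\big]+6V_p^2}\,,
\label{exact}
\end{equation}
which is negative for all intensities. The normal dispersion found in
Ref.~\cite{gu} at $\delta=0$ and $b\ne0$ therefore requires ground-state
relaxation.

Equation (\ref{exact}) also removes the weak-probe assumption from criterion
(\ref{window}) when $F=1$. Fix $V_{\max}$ and $\epsilon>0$. For all
sufficiently small $\Gamma_0$, the criterion gives the sign of $D$ for every
$0<V_p\le V_{\max}$ with $|d_0^2-\gamma^2-\beta|\ge\epsilon(L+\beta)$. For
$V_p$ below a suitable $v>0$, this follows from Eq.~(\ref{D}). For
$v\le V_p\le V_{\max}$, uniqueness of the steady state makes it smooth in
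$\Gamma_0$ and $\delta$. As $\Gamma_0\to0$, $D$ then tends uniformly to the
negative value (\ref{exact}), while $\beta\to\infty$, so that
(\ref{window}) holds as well.

\section{Conclusion}

We have obtained the probe susceptibility and the trapped populations of every
closed transition $F_e=F-1\leftrightarrow F_g=F$ under a $\pi$ drive and a
$\sigma_\pm$ probe. Pumping between the dark states is described by the single
parameter $\beta$. The dispersion is anomalous precisely in the interval
(\ref{window}), which remains one interval under Doppler broadening. The
amplitude is advanced only in the narrower interval $|V_c^2-ab|<|b|\gamma$.
These results are exact in the limit of a weak probe and weak relaxation, at
any ratio of the two and at fixed nonzero drive and magnetic field. The group
velocities refer to slow modulations and to atoms at rest. For $F=1$ the
criterion holds for strong probes too, and without ground-state relaxation the
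dispersion at zero detuning is always anomalous. The strong-probe problem for
$F>1$ is not solved here.

\end{document}
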